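\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\ef}{\hfill$\blacksquare$\vskip 3mm}

\begin{document}

\title{Isolated Singularities of Axis-symmetric Stationary Navier-Stokes Flows with a One-sided Vorticity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\vskip 3mm

Let $v$ be an axis-symmetric, swirl-free stationary Navier-Stokes flow in a punctured ball of $\bR^3$, and let $\beta e_z$ be the force acting at the puncture. Assume that $v\in L^2$ and that $w_\theta/r$ is bounded below, where $w_\theta$ is the angular vorticity and $r$ is the distance to the axis. We prove that $\limsup_{x\to0}|x||v|$ is bounded in terms of $\beta$ alone, and that the singularity is removable exactly when $\beta=0$. We also prove that an axis-symmetric solution in $\bR^3\setminus\{0\}$ with $w_\theta\ge0$, small force and $|v|\le C/|x|$ is a Landau solution, however large $C$ is. Thus, for axis-symmetric flows with one-signed angular vorticity, the regularity conjecture for force-free singularities of size $1/|x|$ is true, and \v Sver\'ak's rigidity conjecture is true for small forces.

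\section{Introduction}

The stationary incompressible Navier-Stokes equations read
\begin{equation}
-\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad \nabla\cdot v=0. \label{ns}
\end{equation}
We study solutions which are smooth in a punctured neighborhood of $0\in\bR^3$ and axis-symmetric. In cylindrical coordinates $r,\theta,z$ they have the form
\[
v=v_r(r,z)e_r+v_\theta(r,z)e_\theta+v_z(r,z)e_z .
\]
Put $\Gamma=rv_\theta$, $w_\theta=\p_zv_r-\p_rv_z$ and $\Om=w_\theta/r$. Then
\begin{equation}
v\cdot\nabla\Gamma=\Big(\Delta-\frac2r\p_r\Big)\Gamma,\qquad
v\cdot\nabla\Om=\Big(\Delta+\frac2r\p_r\Big)\Om+\frac{\p_z\Gamma^2}{r^4}. \label{vort}
\end{equation}
The force acting at the origin is $\beta e_z$, where
\begin{equation}
\beta=\int_{|x|=\rho}\big(v_z\,v\cdot n+p\,n_z-\p_nv_z\big)\,dS,\qquad n=\frac{x}{|x|}. \label{force}
\end{equation}
This number does not depend on $\rho$, and it is unchanged by the scaling $v\mapsto\lambda v(\lambda x)$.

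The basic examples are the Landau solutions $U^\beta$ \cite{Landau}. For $\beta>0$ their stream function and vorticity are
\[
\psi=\frac{2r^2}{A|x|-z},\qquad \Om=\frac{4(A^2-1)}{(A|x|-z)^3}>0,
\]
where $A=A(\beta)>1$ and $A\sim16\pi/\beta$ as $\beta\to0$. We set $U^0=0$. These solutions obey the critical bound
\begin{equation}
|v(x)|\le \frac{C_*}{|x|}. \label{crit}
\end{equation}
Two conjectures concern solutions satisfying \eqref{crit} with an arbitrary constant $C_*$.
\begin{itemize}
\item[(I)] If the force vanishes, the singularity is removable. See Tsai \cite{Tsai} and the discussion in \cite{SZ}.
\item[(II)] Every such solution in $\bR^3\setminus\{0\}$ is a Landau solution. See \v Sver\'ak \cite{Sverak} and \cite[Conjecture 1.4]{MT}.
\end{itemize}
One may also ask when a singularity has to satisfy \eqref{crit} in the first place.

We treat these questions for axis-symmetric flows whose angular vorticity is bounded on one side. This class contains the Landau solutions of every size. The main theorem assumes no pointwise bound on $v$.

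\begin{theorem}\label{t1}
Let $v\in L^2(B_1)$ be a smooth axis-symmetric solution of \eqref{ns} in $B_1\setminus\{0\}$ with $v_\theta=0$. Suppose that $\Om\ge-C_0$ for some $C_0\ge0$. Then $\beta\ge0$ and
\begin{equation}
\limsup_{x\to0}|x|\,|v(x)|\le C(\beta+\beta^{10}). \label{main}
\end{equation}
If $\beta=0$, then $v$ extends to a smooth solution in $B_1$. If $\beta\le\beta_0$, then $v=U^\beta+O(|x|^{-1/2})$ as $x\to0$. Here $C$ and $\beta_0>0$ are absolute constants.
\end{theorem}

Below, $c$ and $C$ stand for positive absolute constants, and $A\lesssim B$ means $A\le CB$.

\begin{remark}
The Landau solutions show that the rate in \eqref{main} is optimal. The exponent $10$ is not meant to be. Square integrability is what gives \eqref{ns} a meaning in distributions across the origin. It cannot be omitted, as the potential flows $\nabla\p_z^k|x|^{-1}$ show. The case $\Om\le C_0$ follows by the reflection $z\mapsto-z$.
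\end{remark}

The proof uses the following result in the punctured space, in which swirl is allowed.

\begin{theorem}\label{t2}
Let $v$ be a smooth axis-symmetric solution of \eqref{ns} in $\bR^3\setminus\{0\}$ which satisfies \eqref{crit} for some $C_*<\infty$. Suppose that $w_\theta\ge0$. Then $v_\theta=0$, $\beta\ge0$ and
\[
|x|\,|v(x)|\le C(\beta+\beta^{10})\qquad\text{for all }x\ne0 .
\]
If $\beta\le\beta_0$, then $v=U^\beta$. The constants $C$ and $\beta_0$ do not depend on $C_*$.
\end{theorem}

\begin{corollary}\label{c1}
Let $v$ be a smooth axis-symmetric solution in $B_1\setminus\{0\}$, possibly with swirl. Suppose that \eqref{crit} holds for some $C_*<\infty$ and that $\liminf_{x\to0}|x|^2w_\theta\ge0$. Then all the conclusions of Theorem \ref{t1} hold.
\end{corollary}

\begin{remark}
Corollary \ref{c1} proves (I) in the class considered here. Theorem \ref{t2} proves (II) in this class only when $\beta\le\beta_0$; for larger forces we obtain the a priori bound, but not uniqueness. Neither conjecture is settled in full, because the symmetry and the sign condition are both essential to the proof.
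\end{remark}

We now describe the method. The force is the flux of a tensor with no sign, so it does not obviously control $v$. We test the equation of $\Om$ with
\begin{equation}
\eta_0=\frac{r^2}{2}\ln s+\frac{z(|x|-z)}2-\frac{r^2}4,\qquad s=|x|+z. \label{eta0}
\end{equation}
Since $r^2=s(|x|-z)$, one finds for $r>0$
\begin{equation}
\p_r\eta_0=r\ln s,\qquad \p_z\eta_0=|x|-z=\frac{r^2}{s},\qquad \Delta^*\eta_0=0,\qquad \Delta^*:=\Delta-\frac2r\p_r . \label{eta1}
\end{equation}
The logarithm in $\eta_0$ picks up the force once on each dyadic scale. On the axis, $\eta_0$ equals $0$ for $z>0$ and $-z^2$ for $z<0$, so viscosity contributes a term of good sign. The convective term is a quadratic form in $\Om$. The key point is that, after lifting to five dimensions, its symmetrized kernel is pointwise positive. This is the content of the next theorem.

\begin{theorem}\label{t3}
Let $X=(y,z)$ and $X'=(y',z')$ be points of $\bR^4\times\bR$ such that $s=|X|+z$ and $s'=|X'|+z'$ are positive. With $d=|X-X'|$,
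\[
(z-z')\ln\frac{s}{s'}+\frac23\Big(\frac1s+\frac1{s'}\Big)d^2-\Big(\frac ys-\frac{y'}{s'}\Big)\cdot(y-y')\ \ge\ \frac16\Big(\frac1s+\frac1{s'}\Big)d^2 .
\]
\end{theorem}

Let us review earlier work. Removable singularities were studied by Dyer-Edmunds \cite{DE}, Shapiro \cite{Shapiro}, Choe-Kim \cite{CK} and Kim-Kozono \cite{KK}. Tian-Xin \cite{TX} classified the axis-symmetric $(-1)$-homogeneous solutions, and \v Sver\'ak \cite{Sverak} removed the symmetry assumption. For small $C_*$, both conjectures follow from Miura-Tsai \cite{MT}; Korolev-\v Sver\'ak \cite{KS} treated the corresponding exterior problem. For large $C_*$, Kwon-Tsai \cite{KT} gave evidence against discretely self-similar bifurcation from Landau solutions. Shi-Zhang \cite{SZ} recently proved (II) for rotated self-similar solutions with small or large rotation, and for discretely self-similar solutions with factor close to $1$. Their thresholds depend on $C_*$. In dimensions $n\ge4$ the analogue of (II) was solved by Bang-Gui-Liu-Wang-Xie \cite{BGLWX}; see also \cite{GLWX}. Our results assume neither self-similarity nor smallness of $v$.

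Several ingredients of the proof come from elsewhere. The five-dimensional lifting is classical, and we remove the swirl by rescaling and the strong maximum principle in the manner of Koch-Nadirashvili-Seregin-\v Sver\'ak \cite{KNSS}. The symmetrization of the convective term is that of the weak vorticity formulation \cite{Schochet}. Identities with a sign for swirl-free flows, based on other test functions, appear in Chae-Imanuvilov \cite{CI}, Korobkov-Pileckas-Russo \cite{KPR} and Choi-Jeong \cite{CJ}. The Moser iteration in Lemma \ref{lmax} is a stationary version of those in Nazarov-Ural'tseva \cite{NU} and Pan \cite[Section 2]{Pan}.

We quote three known results on smooth solutions of \eqref{ns} in a punctured ball.
\begin{itemize}
\item[(A)] \cite{ST} The bound \eqref{crit} in $B_{2\rho}\setminus\{0\}$ implies $|\nabla^kv|\le C(k,C_*)|x|^{-k-1}$ in $B_\rho\setminus\{0\}$.
\item[(B)] \cite{CK,KK} If $v=o(1/|x|)$ as $x\to0$, the singularity is removable.
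\item[(C)] \cite[Theorem 1.1 with $q=2$]{MT} There is $\ve_0>0$ with the following property. If $|v|\le\ve_0/|x|$ in $B_2\setminus\{0\}$, then $|v-U|\lesssim|x|^{-1/2}$ in $B_1$, where $U$ is the Landau solution with the same force as $v$.
\end{itemize}

Section 2 contains a local maximum estimate and the energy bound that follows from Theorem \ref{t3}. Theorem \ref{t2} and Corollary \ref{c1} are proved in Section 3, Theorem \ref{t1} in Section 4, and Theorem \ref{t3} in Section 5.

\section{Local Estimates}

We first show that an energy bound gives a pointwise bound.

\begin{lemma}\label{lmax}
Let $v$ be a smooth axis-symmetric solution without swirl in $S=\{1/2<|x|<2\}$. Suppose that $\Om\ge-C_0$ with $C_0\ge0$, and put $M=1+C_0+\|v\|_{L^2(S)}$. Then $|v|\lesssim M^{19}$ on $\{|x|=1\}$.
\end{lemma}

\pf The function $f=\Om+C_0\ge0$ solves $v\cdot\nabla f=(\Delta+\frac2r\p_r)f$. Let $S_t=\{\,||x|-1|<t\}$ and $1/8\le t<t+\delta\le1/4$. Take a cut-off $\zeta(|x|)$ supported in $S_{t+\delta}$, equal to $1$ on $S_t$, with $|\zeta'|\lesssim1/\delta$. For $q\ge2$, test the equation with $f^{q-1}\zeta^2$ and write $F=f^{q/2}$. The term on the axis has a good sign, so
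\[
\int\frac{\zeta^2}{r}\p_rF^2\,dx\le\int F^2\frac{|\p_r\zeta^2|}{r}\,dx\lesssim\frac1\delta\int_{S_{t+\delta}}F^2dx .
\]
Since $\nabla\cdot v=0$, we obtain
\[
\|F\|^2_{L^6(S_t)}\lesssim\int|\nabla(F\zeta)|^2dx\lesssim\delta^{-2}\int_{S_{t+\delta}}F^2(1+|v|)\,dx\lesssim M\delta^{-2}\|F\|_{L^4(S_{t+\delta})}^2 .
\]
Iteration along $q=2(3/2)^i$ gives
\[
\sup_{S_t}f\lesssim M^{3/2}\delta^{-3}\|f\|_{L^4(S_{t+\delta})}
\le M^{3/2}\delta^{-3}\Big(\sup_{S_{t+\delta}}f\Big)^{11/12}\Big(\int_{S_{1/4}}f^{1/3}dx\Big)^{1/4}.
\]
By Young's inequality and the usual iteration in $t$,
\[
\sup_{S_{1/8}}f\lesssim M^{18}\Big(\int_{S_{1/4}}f^{1/3}dx\Big)^3\le M^{18}\Big(\int_{S_{1/4}}\frac{dx}{r}\Big)^2\int_{S_{1/4}}r^2f\,dx .
\]
Now $r^2\Om=(\nabla\times v)\cdot(-x_2,x_1,0)$. As $f\ge0$, we may insert a cut-off and integrate by parts, which bounds the last integral by $CM$. Hence $|\nabla\times v|\lesssim M^{19}$ in $S_{1/8}$. The interior estimate for the div-curl system completes the proof. \ef

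\noindent{\bf The five-dimensional form of the convective term}

We regard functions of $(r,z)$ also as functions of $X=(y,z)\in\bR^4\times\bR$, with $r=|y|$. Then $\int f\,dX=\pi\int f r^2dx$. Balls in both spaces are denoted by $B_\rho$. Let $G=(8\pi^2)^{-1}|X|^{-3}$ be the fundamental solution of $-\Delta_X$. To a function $\phi(r,z)$ we associate the divergence-free field
\[
v[\phi]=-r\p_z\phi\,e_r+(2\phi+r\p_r\phi)\,e_z .
\]
Its stream function is $r^2\phi$, and its $\Om$ equals $-\Delta_X\phi$. By Hardy's inequality in $\bR^4$,
\begin{equation}
\int|v[\phi]|^2dx\lesssim\int|\nabla\phi|^2dX\qquad\text{for }\phi\in\dot H^1(\bR^5). \label{hardy}
\end{equation}

For a test function $\eta(r,z)$, write $P=\p_r\eta/r$ and $g=\p_z\eta/r^2$. Then
\begin{equation}
v[\phi]\cdot\nabla\eta=r^2\big(-P\p_z\phi+g(2\phi+y\cdot\nabla_y\phi)\big). \label{conv}
\end{equation}
Let $\phi=G*\mu$ and $d=|X-X'|$, and define
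\begin{align*}
k(X,X')&=\frac{3G(X-X')}{d^2}\Big[(z-z')P(X)+g(X)\Big(\frac23d^2-y\cdot(y-y')\Big)\Big],\\
K_\eta(X,X')&=\frac12\big(k(X,X')+k(X',X)\big).
\end{align*}
Whenever $k(X,X')\mu(X)\mu(X')$ is integrable, \eqref{conv} gives
\begin{equation}
\pi\int\mu\,v[\phi]\cdot\nabla\eta\,dx=\iint K_\eta(X,X')\mu(X)\mu(X')\,dXdX'=:I_\eta(\mu). \label{sym}
\end{equation}
For $\eta=\eta_0$ we have $P=\ln s$ and $g=1/s$ by \eqref{eta1}. So Theorem \ref{t3} says that
\begin{equation}
K_{\eta_0}(X,X')\ge\frac14\Big(\frac1s+\frac1{s'}\Big)G(X-X'). \label{pos}
\end{equation}

Fix a smooth function $\chi(|X|)$ with values in $[0,1]$, equal to $1$ on $B_1$ and to $0$ outside $B_2$. The next lemma localizes \eqref{pos}.

\begin{lemma}\label{lcut}
Let $\eta=\chi\eta_0$ and $\mathcal A=\{1/4\le|X|\le4\}$. Then
\begin{equation}
|P|+|g|\lesssim\frac{\one_{B_2}}{s},\qquad |\Delta^*\eta|\lesssim\frac{r^2}{s}\one_{B_2\setminus B_1}. \label{size}
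\end{equation}
Let $\mu\ge0$ and $\phi=G*\mu$, and suppose that the integrals below converge absolutely. Then
\begin{equation}
I_\eta(\mu)\ge c\int_{B_{1/4}}\frac{\mu\phi}{s}dX-C\int_{\mathcal A}\frac{\mu\phi}{s}dX-C\int_{B_{1/4}}\mu\,dX\int_{B_1^c}\frac{\mu}{|X|^3}dX . \label{cut}
\end{equation}
\end{lemma}

\pf Put $h_0=\eta_0/r^2=\frac12\ln s+\frac z{2s}-\frac14$. We have $X\cdot\nabla h_0=1/2$ and $r^2\Delta_Xh_0=\Delta^*\eta_0=0$. Therefore
\[
P=\chi\ln s+\frac{r^2h_0\chi'}{|X|},\qquad g=\frac\chi s+\frac{zh_0\chi'}{|X|},\qquad \frac{\Delta^*\eta}{r^2}=\frac{\chi'}{|X|}+h_0\Delta_X\chi ,
\]
and \eqref{size} follows. To prove \eqref{cut} we bound $K_\eta$ from below. By symmetry we assume $|X|\le|X'|$, and we write $G$ for $G(X-X')$.

Case one: $|X'|<1$. Then $K_\eta=K_{\eta_0}$, and \eqref{pos} applies.

Case two: $|X|<1/4$ and $|X'|\ge1$. Then $d\ge3/4\ge3r$, so $y\cdot(y-y')\le d^2/3$. Hence
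\[
k(X,X')\ge G\Big(\frac1s-4|\ln s|\Big)\ge G\Big(\frac1{2s}-C\Big).
\]
Also $|k(X',X)|\lesssim G\one_{\mathcal A}(X')/s'$ by \eqref{size}.

Case three: $|X|\ge1/4$ and $|X'|>4$. Then $k(X',X)=0$. Moreover $k(X,X')=0$ unless $|X|\le2$, in which case $d\ge2$. So $|K_\eta|\lesssim G\one_{\mathcal A}(X)/s$.

Case four: $X,X'\in\mathcal A$. We claim that each $F\in\{1,\ln s,y_1/s,\dots,y_4/s\}$ satisfies
\begin{equation}
|F(X)|\lesssim\frac1s,\qquad |F(X)-F(X')|\lesssim d\Big(\frac1s+\frac1{s'}\Big). \label{lip}
\end{equation}
For $\ln s$ this holds because $s$ is Lipschitz. For $y/s$, label the points so that $s\ge s'$. Then $|y'|^2\le8s'\le8s$. Since $s$ is convex and $|\nabla s|^2=2s/|X|$, we also have $s-s'\le\sqrt{8s}\,d$. Thus
\[
\Big|\frac ys-\frac{y'}{s'}\Big|\le\frac ds+\frac{|y'|(s-s')}{ss'}\le\frac ds+\frac{8d}{s'},
\]
which proves the claim. On $\mathcal A$, both $P$ and the components of $gy$ are sums of such $F$ with Lipschitz coefficients, so they satisfy \eqref{lip} too. Now
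\[
K_\eta=\frac{3G}{2d^2}\Big[(z-z')(P-P')+\frac23(g+g')d^2-(gy-g'y')\cdot(y-y')\Big],
\]
where $P'=P(X')$ and $g'=g(X')$. It follows that $|K_\eta|\lesssim G(1/s+1/s')$.

These four cases cover all pairs. Integration against $\mu(X)\mu(X')$ gives \eqref{cut}. \ef

The terms that are linear in $\mu$ will be handled by the following lemma.

\begin{lemma}\label{lmass}
Let $0\le\mu\in L^1_{\rm loc}(\bR^5)$ and $\phi=G*\mu$. For every Borel set $E\subset B_\rho$,
\[
\int_E\frac\mu s\,dX\lesssim\rho\Big(\int_E\frac{\mu\phi}s\,dX\Big)^{1/2}.
\]
\end{lemma}

\pf By scaling we take $\rho=1$. From $\Delta_Xs=4/|X|$ and $|\nabla s|^2=2s/|X|$ we see that $1/s$ is harmonic on $\{s>0\}$. It tends to $+\infty$ at every point of $\{s=0\}$, so it is superharmonic in $\bR^5$. Hence $\sigma=-\Delta_X(\chi/s)$ is a finite signed measure, and $\chi/s=G*\sigma$ almost everywhere.

Given $\lambda>0$, let $F$ be the compact set $\overline{B_1}\cap\{\phi\le\lambda\}$. The potential $G*(\mu\one_F)$ is at most $\lambda$ on $F$. By the maximum principle for Newtonian potentials \cite[Theorem 1.10]{Landkof}, it is at most $\lambda$ everywhere. So
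\[
\int_E\frac\mu s\,dX\le\int G*(\mu\one_F)\,d\sigma+\int_{E\setminus F}\frac\mu s\,dX\le C\lambda+\frac1\lambda\int_E\frac{\mu\phi}s\,dX .
\]
It remains to optimize in $\lambda$. \ef

\noindent{\bf The force controls the energy}

In the rest of this section we make the following assumption.
\begin{itemize}
\item[(H)] $v$ is a smooth axis-symmetric solution without swirl in $B_{R_1}\setminus\{0\}$, where $0<R_1\le\infty$. There is a function $\mu(r,z)\ge0$, smooth in $\bR^5\setminus\{0\}$, such that $\phi=G*\mu$ is finite away from $0$ and $\mu\phi\in L^1_{\rm loc}(\bR^5)$. In $B_{R_1}\setminus\{0\}$,
\[
\mu=\Om+C_0,\qquad v=v[\phi+\phi_0],
\]
where $C_0$ is a constant and $\phi_0(r,z)$ is smooth in $B_{R_1}$, with $\phi_0$ and $\nabla\phi_0$ bounded.
\end{itemize}
Fix $0<R_0\le R_1/3$ such that $R_0\sup|\phi_0|+R_0^2\sup|\nabla\phi_0|\le1$. If $R_1=\infty$ and $\phi_0=0$, we take $R_0=\infty$.

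We place the vertex of the test function slightly below the singularity. For $a>0$ let
\[
X_a=(0,-a),\qquad s_a(X)=s(X-X_a),\qquad \rho_j=2^{j+2}a .
\]
Let $E_0=\{|X-X_a|<\rho_0\}$ and $E_j=\{\rho_{j-1}\le|X-X_a|<\rho_j\}$ for $j\ge1$. Define the scale-invariant quantities
\[
D_j=\int_{E_j}\frac{\mu\phi}{s_a}\,dX,\qquad k_a=\sup\{k:\rho_k\le R_0\}.
\]
Each $D_j$ is finite. Indeed, $1/s_a$ is locally integrable and is bounded near $0$, while $\mu\phi$ is locally integrable and is locally bounded away from $0$. Since $s_a\le2\rho_j$ on $E_j$, Lemma \ref{lmass} gives
\begin{equation}
\int_{E_j}\frac\mu{s_a}dX\lesssim\rho_j\sqrt{D_j},\qquad \int_{E_j}\mu\,dX\lesssim\rho_j^2\sqrt{D_j}. \label{mass}
\end{equation}

\begin{proposition}\label{pkey}
Assume {\rm(H)}. For every integer $k$ with $2\le k\le k_a$,
\begin{equation}
c\sum_{j\le k-2}D_j\le\beta(k+1)\ln2+C\sum_{j\ge0}2^{-|j-k|}\big(D_j+\sqrt{D_j}\big). \label{key}
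\end{equation}
\end{proposition}

\pf We divide the proof into three steps.

\noindent{\bf Step one: smooth test functions.} Let $\eta=r^2h$, where $h\in C_c^\infty(B_{R_1})$ is axis-symmetric. Put $V=v[h]$, so that $V(0)=P(0)e_z$. By (H) and \eqref{hardy}, $v$ is square integrable near $0$. We claim that
\begin{equation}
\int\big(v\cdot\Delta V+v\otimes v:\nabla V\big)dx+\beta P(0)=0. \label{weak}
\end{equation}
If $h$ is constant near $0$, this follows from \eqref{force} by integrating by parts outside a small ball. In general, replace $h$ by $h-(h-h(0))\chi(x/\ve)$. This changes $V$ by a field supported in $B_{2\ve}$ whose first and second derivatives are $O(1)$ and $O(1/\ve)$. Since $v\in L^2$ near $0$, the integral changes by $o(1)$ as $\ve\to0$. This proves \eqref{weak}.

Next let $\mu_n=(1-\chi(nX))\mu$ and $v_n=v[G*\mu_n+\phi_0]$. The field $v_n$ is smooth in $B_{R_1}$, and its $\Om$ is $\mu_n-C_0$. By \eqref{hardy},
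\[
\|v_n-v\|_{L^2(B_{R_1})}^2\lesssim\int_{B_{2/n}}\mu\phi\,dX\to0 .
\]
Integration by parts gives
\[
\int\big(v_n\cdot\Delta V+v_n\otimes v_n:\nabla V\big)dx=\int(\mu_n-C_0)\big(\Delta^*\eta+v_n\cdot\nabla\eta\big)dx ,
\]
and the constant $C_0$ contributes zero. We apply \eqref{sym} to $\mu_n$. The functions $P$, $g$ and $gy$ are Lipschitz and compactly supported. Hence $|K_\eta|$ is at most a multiple of $G(X-X')$, and $K_\eta=0$ unless $X$ or $X'$ lies in the support of $h$. By dominated convergence, \eqref{weak} becomes
\begin{equation}
\int\mu\big(\Delta^*\eta+v[\phi_0]\cdot\nabla\eta\big)dx+\frac1\pi I_\eta(\mu)-4\pi\int(\mu\eta)\big|_{r=0}\,dz=-\beta P(0). \label{ident}
\end{equation}
Here the integral over the axis is zero; we include it for the next step.

\noindent{\bf Step two: the singular test function.} Let $R=\rho_k$ and
\[
\eta(X)=R^2\,(\chi\eta_0)\Big(\frac{X-X_a}{R}\Big).
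\]
It is supported in $B_{3R}\subset B_{R_1}$. We show that \eqref{ident} still holds. The function $\chi(4X/a)\eta$ is covered by Step one, so by linearity it suffices to treat $\tilde\eta=(1-\chi(4X/a))\eta$.

The function $\tilde\eta$ vanishes near $0$. As a function of $x\in\bR^3$ it is $C^1$, and its second derivatives have at most logarithmic growth at the half-axis $\{s_a=0\}$. On its support, $\mu$ is a smooth solution of $v\cdot\nabla\mu=(\Delta+\frac2r\p_r)\mu$. Multiplying by $\tilde\eta$ and integrating by parts, we get
\[
\int\mu\big(\Delta^*\tilde\eta+v\cdot\nabla\tilde\eta\big)dx-4\pi\int(\mu\tilde\eta)\big|_{r=0}\,dz=0 .
\]
Formula \eqref{sym} applies to $\tilde\eta$, because its $P$ and $g$ are integrable in $\bR^5$ and $\int(d^{-3}+d^{-4})\mu(X')dX'$ is bounded on its support. This proves \eqref{ident} for $\eta$.

\noindent{\bf Step three: the terms of \eqref{ident}.} Since $s_a(0)=2a$, the right side is
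\[
-\beta P(0)=\beta\ln\frac{R}{2a}=\beta(k+1)\ln2 .
\]
Since $\eta\le0$ on the axis and $\mu\ge0$, the last term on the left is nonnegative. By \eqref{size}, \eqref{conv}, the choice of $R_0$ and \eqref{mass},
\[
\int\mu\big(|\Delta^*\eta|+|v[\phi_0]\cdot\nabla\eta|\big)dx\lesssim\frac1R\sum_{j\le k+1}\int_{E_j}\frac\mu{s_a}dX\lesssim\sum_{j\le k+1}2^{j-k}\sqrt{D_j}.
\]
Finally, the rescaled form of \eqref{cut}, together with \eqref{mass}, gives
\[
I_\eta(\mu)\ge c\sum_{j\le k-2}D_j-C\sum_{j=k-1}^{k+2}D_j-C\Big(\sum_{j\le k}4^{j-k}\sqrt{D_j}\Big)\Big(\sum_{j>k}2^{k-j}\sqrt{D_j}\Big).
\]
By the Cauchy-Schwarz inequality, the last product is at most $C\sum_j2^{-|j-k|}D_j$. This proves \eqref{key}. \ef

\begin{corollary}\label{cenergy}
Assume {\rm(H)} and $\sup_jD_j<\infty$. There is an absolute integer $m$ such that, if $k_a\ge m+2$,
\begin{equation}
\frac1a\int_{B_{2a}}|v[\phi]|^2dx\lesssim1+|\beta|+e^{-k_a/m}\sum_{j>k_a-m-2}D_j . \label{energy}
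\end{equation}
The last term is absent if $k_a=\infty$.
\end{corollary}

\pf Let $m\ge4$. Multiply \eqref{key} by $e^{-k/m}$, use $\sqrt{D_j}\le1+D_j$, and sum over $2\le k\le k_a$. We have
\[
\sum_{k\ge2}e^{-k/m}2^{-|j-k|}\le Ce^{-j/m}
\]
for all $j$, with $C$ independent of $m$. If $j\le k_a-m-2$, we also have
\[
\sum_{k=j+2}^{k_a}e^{-k/m}\ge e^{-2}m\,e^{-j/m}.
\]
For a large absolute $m$, the terms with $j\le k_a-m-2$ on the right are therefore absorbed by the left side. Hence $\sum_je^{-j/m}D_j$, and so also $\sum_j2^{-j}D_j$, is bounded by a multiple of the right side of \eqref{energy}.

Write $\phi=\phi_1+\phi_2$ with $\phi_1=G*(\mu\one_{E_0})$. Then
\[
\int|\nabla\phi_1|^2dX\le\int_{E_0}\mu\phi\,dX\le8aD_0 .
\]
For $j\ge1$ the distance from $B_{2a}$ to $E_j$ is at least $\rho_j/8$. So \eqref{mass} gives
\[
|\phi_2|+a|\nabla\phi_2|\lesssim\frac1a\sum_{j\ge1}2^{-j}\sqrt{D_j}\qquad\text{in }B_{2a}.
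\]
Together with \eqref{hardy}, these bounds show that the left side of \eqref{energy} is at most $C\sum_j2^{-j}D_j$. \ef

\section{Proof of Theorem 1.2}

By (A), any family of solutions satisfying \eqref{crit} with a common constant is precompact in $C^\infty_{\rm loc}(\bR^3\setminus\{0\})$. Along a convergent sequence the pressures converge up to additive constants, so the forces \eqref{force} converge as well.

\noindent{\bf Step one: the swirl vanishes.} The function $\Gamma$ is bounded, and its supremum is scale-invariant. Suppose that $\sup\Gamma>0$, and choose $x_n$ with $\Gamma(x_n)\to\sup\Gamma$. A subsequence of $|x_n|v(|x_n|\,\cdot)$ converges to a solution whose $\Gamma$ attains a positive maximum on the unit sphere. This $\Gamma$ vanishes on the axis, so the maximum point has $r>0$. By \eqref{vort} and the strong maximum principle, $\Gamma$ is a positive constant in $\{r>0\}$, which contradicts its vanishing on the axis. The same argument applies to $-\Gamma$. Hence $v_\theta=0$.

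\noindent{\bf Step two: verification of (H).} The flux of $v$ through $\{|x|=\rho\}$ is independent of $\rho$ and is $O(\rho)$, so it is zero. Therefore $v$ has a stream function $\psi$ which vanishes on both halves of the axis. Then $v=v[\Phi]$, where $\Phi=\psi/r^2$ is smooth in $\bR^5\setminus\{0\}$.

Up to sign, $2\pi\psi(x)$ is the flux through the smaller of the two spherical caps bounded by the circle through $x$. This cap has area $O(r^2)$, so $\Phi=O(|X|^{-1})$. By (A), $0\le\Om=O(|X|^{-3})$, and hence $G*\Om=O(|X|^{-1})$. The difference $\Phi-G*\Om$ is harmonic in $\bR^5\setminus\{0\}$ and is $O(|X|^{-1})$, so it vanishes.

Thus (H) holds with $\mu=\Om$, $C_0=0$, $\phi_0=0$ and $R_0=\infty$. Since $\mu\phi=O(|X|^{-4})$, the sequence $D_j$ is bounded for each $a>0$.

\noindent{\bf Step three: a bound independent of $C_*$.} Corollary \ref{cenergy} gives $\int_{B_{2a}}|v|^2dx\lesssim a(1+|\beta|)$ for all $a>0$. Applying Lemma \ref{lmax} to $av(ax)$, we obtain
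\begin{equation}
|x|\,|v(x)|\lesssim(1+|\beta|)^{10}\qquad\text{for all }x\neq0. \label{unif}
\end{equation}

\noindent{\bf Step four: the case $\beta\le0$.} The last sum in \eqref{key} is bounded in $k$, and the left side is nonnegative. Letting $k\to\infty$ excludes $\beta<0$. If $\beta=0$, then \eqref{key} first gives $\sum_jD_j<\infty$. Hence $D_j\to0$, and the right side of \eqref{key} tends to $0$ as $k\to\infty$. It follows that every $D_j$ vanishes. So $\Om=0$ and $v=0$.

\noindent{\bf Step five: small forces.} We claim that $|x||v|\le\ve_0$ whenever $\beta$ is at most a small absolute constant $\beta_0$. Otherwise there are solutions $v_n$ as in the theorem, with forces $\beta_n\to0$, such that after rescaling $|v_n|>\ve_0$ at some point of the unit sphere. By \eqref{unif} they satisfy \eqref{crit} with a common constant. A subsequence then converges to a nonzero solution with $w_\theta\ge0$ and zero force. This contradicts Step four.

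Now let $\beta\le\beta_0$. Applying (C) to $Rv(Rx)$, we get
\[
|v(x)-U^\beta(x)|\lesssim R^{-1/2}|x|^{-1/2}\qquad\text{for }|x|<R .
\]
Letting $R\to\infty$ gives $v=U^\beta$. In this case the explicit formula shows that $|x||v|\lesssim\beta$. For $\beta\ge\beta_0$ the asserted bound follows from \eqref{unif}. This proves Theorem \ref{t2}. \ef

\noindent{\bf Proof of Corollary \ref{c1}.} Choose $x_n\to0$ along which $|x||v|$ tends to its upper limit. A subsequence of $|x_n|v(|x_n|\,\cdot)$ converges to a solution in $\bR^3\setminus\{0\}$ which satisfies \eqref{crit}, has force $\beta$ and has $w_\theta\ge0$. Theorem \ref{t2} gives $\beta\ge0$ and \eqref{main}.

If $\beta=0$, then $v=o(1/|x|)$ and (B) applies. Finally, decrease $\beta_0$ so that $C(\beta_0+\beta_0^{10})<\ve_0$. If $\beta\le\beta_0$, then $|v|\le\ve_0/|x|$ near $0$, and (C) gives $v=U^\beta+O(|x|^{-1/2})$ after a rescaling. \ef

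\section{Proof of Theorem 1.1}

The assumption $\Om\ge-C_0$ implies $\liminf_{x\to0}|x|^2w_\theta\ge0$. By Corollary \ref{c1} and scaling, it suffices to prove that $|x||v|$ is bounded near the origin.

\noindent{\bf Step one: verification of (H).} The flux of $v$ through $\{|x|=\rho\}$ is independent of $\rho$. If it were nonzero, $\int_{|x|=\rho}|v|^2dS$ would be bounded below by a positive multiple of $\rho^{-2}$, contrary to $v\in L^2$. As in Section 3, we conclude that $v=v[\Phi]$ with $\Phi$ smooth in $B_1\setminus\{0\}\subset\bR^5$.

For $z\ne0$ we have $\Phi=r^{-2}\int_0^rv_z(t,z)\,t\,dt$. Hardy's inequality on each horizontal disc gives $\int_{B_1}\Phi^2dx\lesssim\int_{B_1}v_z^2dx$. Since $r|\nabla\Phi|\lesssim|v|+|\Phi|$ and a point has zero capacity, it follows that $\Phi\in H^1(B_1)$ in five dimensions.

Test $-\Delta_X\Phi=\Om$ with $\zeta(X)(1-\chi(nX))$, where $0\le\zeta\in C_c^\infty(B_1)$. Note that $\chi(nX)\to0$ in $H^1(\bR^5)$. As $\Om+C_0\ge0$, Fatou's lemma shows that $\Om\in L^1_{\rm loc}(B_1)$. Passing to the limit again, we see that $-\Delta_X\Phi=\Om$ holds in distributions across the origin. Define
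\[
\mu=\chi(4X)(\Om+C_0),\qquad \phi=G*\mu,\qquad \phi_0=\Phi-\phi .
\]
The function $-\Delta_X\phi_0=\Om-\mu$ equals $-C_0$ in $B_{1/4}$ and is smooth elsewhere in $B_1$. So $\phi_0$ is smooth in $B_1$. Consequently $\nabla\phi\in L^2(\bR^5)$, that is, $\int\mu\phi\,dX<\infty$. Thus (H) holds with $R_1=1/4$.

\noindent{\bf Step two: the energy bound.} Here $R_0$ is finite and independent of $a$, and $k_a\to\infty$ as $a\to0$. For $j>k_a-m-2$ and small $a$, the sets $E_j$ lie outside the fixed ball of radius $2^{-m-4}R_0$ about the origin. Outside this ball $\mu\phi$ is bounded and has compact support. Also $\int_{B_1}s_a^{-1}dX$ is bounded uniformly for $a\le1$. Hence $\sum_{j>k_a-m-2}D_j$ stays bounded as $a\to0$.

Since $v[\phi_0]$ is bounded near $0$, Corollary \ref{cenergy} gives
\[
\limsup_{a\to0}\frac1a\int_{B_{2a}}|v|^2dx\lesssim1+|\beta| .
\]

\noindent{\bf Step three: the pointwise bound.} For the rescaled solution $av(ax)$, the lower bound for $\Om$ becomes $-C_0a^3$. Lemma \ref{lmax} now yields
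\[
\limsup_{x\to0}|x|\,|v(x)|\lesssim(1+|\beta|)^{10}.
\]
This completes the proof of Theorem \ref{t1}. \ef

\section{Proof of Theorem 1.3}

Let $L$ denote the left side of the inequality, and put $\tau=z-z'$ and $\delta=s-s'$. We start from
\[
\Big(\frac ys-\frac{y'}{s'}\Big)\cdot(y-y')=\frac12\Big(\frac1s+\frac1{s'}\Big)|y-y'|^2-\frac{\delta}{2ss'}\big(|y|^2-|y'|^2\big).
\]
Since $|y|^2=|X|^2-z^2$ and $|X|-|X'|=\delta-\tau$,
\[
|y|^2-|y'|^2=(|X|+|X'|)(\delta-\tau)-(z+z')\tau=(|X|+|X'|)\delta-(s+s')\tau .
\]
Dividing $L$ by $1/s+1/s'=(s+s')/(ss')$, we find
\begin{equation}
\frac{ss'}{s+s'}\,L=\frac16|y-y'|^2+\frac23\tau^2+\frac{|X|+|X'|}{2(s+s')}\,\delta^2-\Big(\frac12-\Lambda\Big)\tau\delta, \label{alg}
\end{equation}
where
\[
\Lambda=\frac{ss'}{s+s'}\cdot\frac{\ln s-\ln s'}{s-s'},
\]
with $\Lambda=1/2$ if $s=s'$.

The logarithmic mean of two positive numbers is at least their geometric mean. Therefore
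\[
0<\Lambda\le\frac{\sqrt{ss'}}{s+s'}\le\frac12 .
\]
Moreover $s+s'\le2(|X|+|X'|)$. Hence the last two terms of \eqref{alg} add up to at least
\[
\frac14\delta^2-\frac12|\tau\delta|\ge-\frac14\tau^2 .
\]
The right side of \eqref{alg} is thus at least $\frac16|y-y'|^2+\frac5{12}\tau^2\ge\frac16d^2$. This proves Theorem \ref{t3}. \ef

\end{document}
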